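# Equivalence From Isomorphism: The Univalence Maxim via Rich Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

A categorical structure can be studied up to isomorphism or up to one of several weaker equivalences. Rasekh, Van der Weide, Ahrens and North proposed the *univalence maxim*: each such equivalence should be the identity type of a suitably tailored definition in univalent foundations. They confirmed this case by case for categories, 2-categories and double categories.

We show that the equivalence-invariant theory can be recovered from the isomorphism-invariant one. Every object $X$ of a model category has a *rich* replacement $\widehat X$ in the next universe, and two objects are weakly equivalent exactly when their rich replacements are isomorphic. Our main theorem says that the map from the groupoid of rich objects to the space of objects up to equivalence is acyclic. Thus $B\mathrm{hAut}(X)$ is a plus construction of the classifying space of the discrete group $\mathrm{Aut}(\widehat X)$. Moreover, every isomorphism-invariant construction on rich objects with small values is coherently invariant under equivalence, in a unique way.

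As a consequence we obtain a tailored definition for every notion of equivalence, with no bound on the categorical dimension. It uses set-level mathematics and one higher inductive type, and we prove it correct in the simplicial model.

## 1 Introduction

This paper concerns the relation between *isomorphism*, *equivalence* and *identity* of categorical structures. We first recall why the first two differ (1.1), and what it costs to reconcile them with the third (1.2). We then describe a general way to pass from isomorphism to equivalence (1.3) and state our results (1.4).

### 1.1 Two Notions of Sameness in Mathematics

Categories, 2-categories and double categories are algebraic structures, so each has a notion of isomorphism. Structures and isomorphisms form a groupoid. Invariance under isomorphism is easy to establish, and in univalent foundations it is automatic.

The sameness that matters in practice is weaker. Structures and equivalences form a higher groupoid, whose higher cells are natural isomorphisms, modifications, and so on. To make a construction invariant under equivalence, one must say what it does to all these cells and verify all their coherences. For infinite-dimensional structures this is an infinite amount of data.

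### 1.2 Limitation of Tailored Definitions in Univalent Foundations

The univalence maxim of [RWAN] asserts that any chosen equivalence becomes the identity type of some definition of the structure. The known instances start from a signature that fits the equivalence and add a univalence condition for each sort. This method leaves three difficulties.

1. The signature must be found anew for each equivalence.
2. The general theory behind it [ANST] covers only finite dimension. The direct extension to infinite dimension meets the problem of semisimplicial types; see [Alt].
3. It gives no way to derive invariance under equivalence from invariance under isomorphism.

### 1.3 The Univalence Maxim via Rich Structures

Fix an inaccessible cardinal $\kappa$, the size of a universe, and call a set *small* if it has fewer than $\kappa$ elements. Call a category *rich* if it is equivalent to a small category and each of its isomorphism classes has exactly $\kappa$ objects. Two rich categories are equivalent if and only if they are isomorphic.

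Rich categories and isomorphisms form an ordinary groupoid, so natural isomorphisms appear to have been lost. We show that they survive in the homology of the automorphism groups, and that the whole 2-groupoid of categories can be reconstructed. The same holds in every model category, where richness is defined by an extension property for trivial cofibrations.

### 1.4 Main Results

Let $\mathcal C$ be a model category with subcategory of weak equivalences $\mathcal W$. Write $B$ for the classifying space of a category. By Dwyer and Kan [DK84], the space of paths from $X$ to $Y$ in $B\mathcal W$ is the space of equivalences inside the derived mapping space. So $B\mathcal W$ is the space of structures up to equivalence, and its components are the spaces $B\mathrm{hAut}(X)$.

Let $\mathsf{Rich}(\mathcal C)$ be the ordinary category of rich objects with a cofibrant part (Definitions 2.5 and 3.1). Let $\mathcal S$ be its groupoid of isomorphisms.

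**Theorem A.** *There is a canonical map $c\colon B\mathcal S\to B\mathcal W$ with the following properties.*

1. *It is acyclic: all its homotopy fibres have the integral homology of a point. In particular, each $X\in\mathcal C$ corresponds to a rich object $\widehat X$, unique up to isomorphism, and*
$$B\mathrm{hAut}(X)\simeq B\mathrm{Aut}(\widehat X)^{+}.$$
*The plus construction is taken with respect to the kernel of $\mathrm{Aut}(\widehat X)\to\pi_0\mathrm{hAut}(X)$.*
2. *For every space $Y$ whose fundamental groups are small, $c$ induces an equivalence*
$$\mathrm{Map}(B\mathcal W,Y)\simeq\mathrm{Map}(B\mathcal S,Y).$$

In part 2 one may take for $Y$ the space of small sets, of small categories, or of small homotopy types. For such constructions, transport along equivalences and all its coherences follow from transport along isomorphisms. Non-invertible morphisms can also be included.

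**Theorem B.** *There is a functor from $\mathsf{Rich}(\mathcal C)$ to the $\infty$-category $\mathcal C[\mathcal W^{-1}]$ that induces an equivalence*
$$\mathrm{Fun}(\mathcal C[\mathcal W^{-1}],\mathcal Y)\simeq\mathrm{Fun}(\mathsf{Rich}(\mathcal C),\mathcal Y)$$
*for every $\infty$-category $\mathcal Y$ whose homotopy category has small hom-sets.*

No condition on weak equivalences is imposed on the right-hand side. Finally, we obtain the maxim, without assuming a model structure.

**Theorem C.** *Let $\mathcal D$ be a category and $W$ a class of its morphisms, both defined in univalent foundations. Using one higher inductive type, one can define a type $D$ and a map $X\mapsto[X]$ from the objects of $\mathcal D$ to $D$ with the following property. In the simplicial model, $D$ is the core of $\mathcal D[W^{-1}]$. In particular, $[X]=[Y]$ is the space of equivalences from $X$ to $Y$ in $\mathcal D[W^{-1}]$.*

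Our proofs use classical set theory with choice. In Theorem C the definition is internal to type theory, but its correctness is a statement about the simplicial model.

### 1.5 A Diagrammatic Summary

The proofs are organized around the following diagram.

$$\begin{array}{ccccc}
\mathcal S&\xleftarrow{\ \rho\ }&\mathcal P&\xrightarrow{\ \pi\ }&\mathcal T\\
\downarrow&&\downarrow&&\downarrow\\
\mathsf{Rich}(\mathcal C)&\xleftarrow{\ \rho\ }&\mathcal Q&\xrightarrow{\ \pi\ }&\mathcal C^{c}
\end{array}$$

Here $\mathcal C^c$ is the category of cofibrant objects and $\mathcal T$ is its subcategory of trivial cofibrations. An object in the middle column is a rich object together with a small part of it. On classifying spaces, the upper $\rho$ is an equivalence, the upper $\pi$ is acyclic, and $B\mathcal T\simeq B\mathcal W$ (Section 5). Both lower functors are localizations (Section 6). The central step is Theorem 4.4: the automorphisms of a rich object that fix a part form an acyclic group with no nontrivial small quotient.

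### 1.6 Motivating Examples

Theorems A and B apply to the following structures, among others:

1. **categories** up to equivalence, which we follow in Examples 3.4 and 5.3;
2. **2-categories and bicategories** up to biequivalence [La];
3. **strict double categories** up to gregarious equivalence, by Campbell's model structure, and up to the other equivalences studied in [MSV];
4. **Kan complexes** up to homotopy equivalence and **quasi-categories** up to categorical equivalence.

In each case a rich object is an ordinary set-based structure of the same kind, with at most $\kappa$ cells.

### 1.7 Related Work

Tailored definitions were given for categories in [AKS], for bicategories in [AFMVW], and for double categories in [RWAN]. The most general published result we know is the univalence principle of [ANST]. It starts from a signature of finite height and produces a notion of equivalence. We start from the equivalence and allow infinite dimension. On the other hand, the results of those papers are proved inside type theory, and ours are not.

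Theorem A(1) is an analogue of the Mather–Thurston theorem, which compares the discrete and the topological homeomorphism groups of a compact manifold [Thu, McD]. Kan and Thurston [KT] showed that every connected space receives an acyclic map from the classifying space of some discrete group. Here that group is the automorphism group of a model of the object itself. De la Harpe and McDuff [HM] proved that infinite symmetric groups and several other automorphism groups are acyclic. They also use a contractible subcomplex of $EG$, combined with an infinite repetition argument that we do not need.

Our tools come from model theory. Sections 2 and 3 adapt the Fraïssé–Jónsson construction, whose categorical form is in [Ku], to the cellular categories of [MR]. Generic tuples of automorphisms and their use in small index theorems are due to [HHLS, LaS]; see also [KR]. The closest result we know is that of Campion, Cousins and Ye [CCY]. They identify the fundamental group of the category of models of a complete theory with its Lascar group, a quotient of the automorphism group of a monster model. Theorem 5.1 is a statement of that kind about the whole homotopy type. To our knowledge, Theorems A–C and the deduction of acyclicity from generic tuples are new.

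## 2 Cellular Categories and Large Objects

In this section we set up objects of size $\kappa$ and their approximation by small ones. A *club* is a closed unbounded subset of $\kappa$. A small intersection of clubs is a club, and so is the set of nonzero limit ordinals closed under a given function $\kappa\to\kappa$.

**Definition 2.1.** A **cellular category** is a category $\mathcal K$ with at most $\kappa$ morphisms and all small colimits, together with a class of morphisms called **expansions** and written $A\rightarrowtail B$. This class must contain the isomorphisms and be closed under composition, pushout along arbitrary maps, and transfinite composition of small length.

**Example 2.2.** Our model categories live in the universe determined by $\kappa$. They have at most $\kappa$ objects, small hom-sets, small limits and colimits, and functorial factorizations. We regard such a category as cellular by taking the *trivial cofibrations* as expansions.

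Embed $\mathcal K$ in the category $\widehat{\mathcal K}$ of presheaves that send small colimits to limits. If $\mathcal K$ consists of the small models of a finitary essentially algebraic theory, then $\widehat{\mathcal K}$ is the category of all its models [AR, Chapter 1].

**Definition 2.3.** A **filtration** is a chain $(M_\alpha)_{\alpha<\kappa}$ of expansions such that $M_\gamma=\operatorname{colim}_{\alpha<\gamma}M_\alpha$ in $\mathcal K$ for each limit ordinal $\gamma$. A **large object** is a presheaf $M$ that is the colimit of a filtration.

Since $\kappa$ is regular, large objects lie in $\widehat{\mathcal K}$. Restricting a filtration to a club gives another filtration of the same object. For $A\in\mathcal K$ we have $\mathrm{Hom}(A,M)=\operatorname{colim}_\alpha\mathrm{Hom}(A,M_\alpha)$, which means the following.

> $(*)$ Every map $A\to M$ factors through some $M_\alpha$. Two maps $A\to M_\alpha$ that agree in $M$ agree in some $M_\beta$.

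We do not assume that expansions are monomorphisms.

**Lemma 2.4.** *Let $M$ and $N$ be large objects with chosen filtrations. Every map $f\colon M\to N$ is the colimit of a natural family $f_\alpha\colon M_\alpha\to N_\alpha$ defined on a club. Two such families agree on a club. If $f$ is invertible, then $f_\alpha$ is invertible on a club.*

*Proof.* We build a strictly increasing continuous function $h\colon\kappa\to\kappa$ and natural maps $M_\alpha\to N_{h(\alpha)}$ over $f$. At zero and at successors, use $(*)$ to factor the map to $N$, and at successors enlarge the target to make the factorization compatible with the previous one. At limits, take colimits. The fixed points of $h$ form the required club.

Let $(f_\alpha)$ and $(f'_\alpha)$ be two such families on a club $C$. For $\alpha\in C$, the maps $f_\alpha$ and $f'_\alpha$ agree in some $N_{k(\alpha)}$. Let $\gamma$ be a limit point of $C$ closed under $k$. Then $f_\gamma$ and $f'_\gamma$ agree on every $M_\alpha$ with $\alpha\in C\cap\gamma$, so they are equal. For the last claim, lift $f^{-1}$ too and apply uniqueness to both composites. ∎

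**Definition 2.5.** A **part** of a large object $M$ is a map $A\to M$, with $A\in\mathcal K$, that factors as $A\rightarrowtail M_\alpha\to M$ for some $\alpha$.

By Lemma 2.4 applied to the identity, this does not depend on the filtration. By $(*)$, any factorization of a part through a stage becomes an expansion at all sufficiently late stages. Every part is the initial stage of a filtration: put it in front of a tail of a given one.

**Lemma 2.6.** *Let $J$ be a finitely presented category. Then $\mathcal K^J$, with the objectwise expansions, is cellular. Its category of large objects is equivalent to the category of $J$-diagrams of large objects of $\mathcal K$, and parts are detected objectwise.*

*Proof.* Colimits in $\mathcal K^J$ are objectwise, which gives the first claim. Given a diagram of large objects, Lemma 2.4 lifts the generating arrows on a club, and makes the relations hold on a smaller club. This is a filtration in $\mathcal K^J$. A set of natural transformations between $J$-diagrams is a finite limit of hom-sets, and finite limits commute with the colimit over $\kappa$. So maps from an object of $\mathcal K^J$ to the colimit of a filtration are exactly natural transformations. The same follows for maps between large objects. The claim about parts follows from $(*)$, as $J$ has finitely many objects. ∎

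We use this lemma when $J$ is a finite poset or a free group of finite rank.

## 3 Rich Objects

We now single out the large objects that have room for every small expansion.

**Definition 3.1.** A large object $M$ is **rich** if every part $A\to M$ extends along every expansion $A\rightarrowtail B$ to a part $B\to M$.

It suffices to check this for the parts $M_\alpha\to M$ of one filtration. Indeed, given $A\rightarrowtail M_\alpha$ and $A\rightarrowtail B$, both maps into their pushout are expansions.

Several constructions below are recursions of length $\kappa$ in which each step creates at most $\kappa$ *tasks*. Fix a surjection $\kappa\to\kappa\times\kappa$ whose first coordinate at $\beta$ is at most $\beta$. It schedules the tasks so that each step treats one task already created, and every task is eventually treated.

**Proposition 3.2.** *Let $A\in\mathcal K$.*

1. *There is a rich object $M$ with a part $A\to M$.*
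2. *If $a\colon A\to M$ and $b\colon A\to N$ are parts of rich objects, there is an isomorphism $f\colon M\to N$ with $fa=b$.*

*Proof.* (1) Start with $M_0=A$ and take colimits at limits. A task is an expansion $M_\alpha\rightarrowtail B$. At step $\beta$, let $M_{\beta+1}$ be the pushout of the scheduled task along $M_\alpha\rightarrowtail M_\beta$. Then $B\to M_{\beta+1}$ is an expansion, so the colimit is rich.

(2) Choose filtrations with $M_0=N_0=A$. We construct strictly increasing continuous sequences $(\alpha_i)$ and $(\beta_i)$ and expansions
$$u_i\colon M_{\alpha_i}\rightarrowtail N_{\beta_i},\qquad v_i\colon N_{\beta_i}\rightarrowtail M_{\alpha_{i+1}},$$
such that $v_iu_i$ and $u_{i+1}v_i$ are transition maps. Start with $u_0=\mathrm{id}_A$. Given $u_i$, richness extends $M_{\alpha_i}\to M$ along $u_i$ to a part, and $(*)$ turns this into $v_i$. Richness of $N$ gives $u_{i+1}$ in the same way. At a limit $i$, the colimit of the earlier $u_j$ is invertible, with inverse the colimit of the $v_j$, and we take it as $u_i$. The colimit over all $i<\kappa$ is the desired isomorphism. ∎

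**Lemma 3.3.** *Let $M$ be rich and $A\in\mathcal K$. Every map $A\to M$ extends along every expansion $A\rightarrowtail B$, and along every part $A\to N$ of a large object.*

*Proof.* Factor the map through some $M_\alpha$, push the expansion out to $M_\alpha$, and use richness. For the second claim, iterate along a filtration of $N$ that starts at $A$. The limit steps work because $M\in\widehat{\mathcal K}$. ∎

For instance, rich objects for the Joyal model structure are quasi-categories.

**Example 3.4.** In the canonical model structure on categories, the expansions are the equivalences that are injective on objects. A large object is a category with at most $\kappa$ objects that is equivalent to a small one. It is rich exactly when each isomorphism class has $\kappa$ objects.

The condition is necessary, because adding a small number of isomorphic copies of an object is an expansion. For sufficiency, extend a part $A\to M$ to an equivalence $B\to M$ using a retraction $B\to A$. Then move the new objects along isomorphisms to make the functor injective on objects.

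## 4 Generic Automorphisms

In the previous section we saw that a rich object with a given part is unique up to isomorphism. We now study how far that isomorphism is from being unique. Fix a part $a\colon A\to M$ of a rich object, and put
$$G=\mathrm{Aut}(M/A)=\{g\in\mathrm{Aut}(M): ga=a\}.$$

Let $F_n$ be the free group of rank $n$. An object of $\mathcal K^{F_n}$ is an object of $\mathcal K$ with $n$ automorphisms. By Lemma 2.6, elements $x_1,\dots,x_n\in G$ define a large object $(M;x_1,\dots,x_n)$ of $\mathcal K^{F_n}$, and $(A;\mathrm{id},\dots,\mathrm{id})$ is a part of it.

**Definition 4.1.** A tuple $(h_0,\dots,h_n)\in G^{n+1}$ is **generic** if
$$(M;\,h_0^{-1}h_1,\dots,h_0^{-1}h_n)$$
is rich in $\mathcal K^{F_n}$. We write $E_n$ for the set of these tuples.

Since $M$ is rich, $E_0=G$.

**Lemma 4.2.** *For every small set $\Sigma$ of generic tuples there is $g\in G$ such that $(\sigma,g)$ is generic for all $\sigma\in\Sigma$.*

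*Proof.* We may assume that $\Sigma$ is nonempty. The entries of its tuples form a small set. By Lemma 2.4 and $(*)$, there is a filtration of $M$ with $M_0=A$ on which each entry lifts to a natural automorphism that is the identity on $M_0$. Fix these lifts and denote them by the same letters.

We construct a strictly increasing continuous sequence $(\alpha_i)_{i<\kappa}$ and automorphisms $u_i$ of $M_{\alpha_i}$ that commute with the transition maps. We start with $\alpha_0=0$ and $u_0=\mathrm{id}$, and take colimits at limits. For $\sigma=(h_0,\dots,h_n)\in\Sigma$, put
$$M_i^\sigma=(M_{\alpha_i};\,h_0^{-1}h_1,\dots,h_0^{-1}h_n,\,h_0^{-1}u_i)\in\mathcal K^{F_{n+1}}.$$

A task is a tuple $\sigma\in\Sigma$ together with an expansion out of some $M_j^\sigma$. At step $i$, push the scheduled task out along $M_j^\sigma\rightarrowtail M_i^\sigma$. This gives an expansion
$$e\colon M_i^\sigma\rightarrowtail(B;b_1,\dots,b_n,t).$$
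We treat it in three steps.

1. Since $\sigma$ is generic, there is a part $k\colon B\to M$ such that $ke$ is the canonical map and $kb_m=h_0^{-1}h_mk$ for $1\le m\le n$.
2. Both $k$ and $kt$ are parts of $M$. By Proposition 3.2(2) there is an automorphism $s$ of $M$ with $sk=kt$. Lift $s$ to automorphisms $s_\beta$ on a club.
3. By $(*)$, for some $\beta>\alpha_i$ in this club, $k$ factors through an expansion $k'\colon B\rightarrowtail M_\beta$ such that $k'e$ is the transition map, $k'b_m=h_0^{-1}h_mk'$ for all $m$, and $k't=s_\beta k'$.

Set $\alpha_{i+1}=\beta$ and $u_{i+1}=h_0s_\beta$. Then $k'$ is an expansion $(B;b_1,\dots,b_n,t)\rightarrowtail M_{i+1}^\sigma$, so the task is solved. The transition map $k'e$ intertwines $h_0^{-1}u_i$ with $h_0^{-1}u_{i+1}$ and commutes with $h_0$. Hence it intertwines $u_i$ with $u_{i+1}$, as required.

Let $g$ be the colimit of the $u_i$. It lies in $G$ because $u_0=\mathrm{id}$. For each $\sigma$, the chain $(M_i^\sigma)_i$ is a filtration in which every task has been solved. So its colimit is rich, and $(\sigma,g)$ is generic. ∎

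Let $G\times G$ act on tuples by $(x,y)\cdot(h_i)_i=(xh_iy^{-1})_i$. This conjugates the elements $h_0^{-1}h_i$ by $y$, so it preserves genericity.

**Lemma 4.3.**

1. *The set $E_n$ is nonempty and $G\times G$ acts transitively on it.*
2. *The stabilizer $Z_n$ of a generic tuple $(1,x_1,\dots,x_n)$ is the group of automorphisms of a rich object of $\mathcal K^{F_n}$ that fix a part. The subgroup $Z_0$ is the diagonal of $G\times G$.*
3. *Deleting entries makes $E_\bullet$ a semisimplicial set with contractible realization.*

*Proof.* (1) Nonemptiness follows from Lemma 4.2 by induction. Every orbit contains a tuple $(1,x_1,\dots,x_n)$. By Proposition 3.2(2), applied in $\mathcal K^{F_n}$ to the part $(A;\mathrm{id},\dots,\mathrm{id})$, two generic tuples of this form are conjugate by an element of $G$.

(2) A pair $(x,y)$ fixes $(1,x_1,\dots,x_n)$ exactly when $x=y$ and $x$ commutes with all $x_i$. This says that $x$ is an automorphism of $(M;x_1,\dots,x_n)$ fixing $A$.

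(3) By Lemma 4.2, for $n\geq1$ some element of $E_n$ stays generic when its last entry is deleted. By transitivity, all do. Permuting the entries of a tuple changes $(h_0^{-1}h_i)_i$ by an automorphism of $F_n$. Such an automorphism induces an automorphism of the cellular category $\mathcal K^{F_n}$, so genericity is invariant under permutations. Hence any entry may be deleted.

Given a finite semisimplicial subset of $E_\bullet$, apply Lemma 4.2 to its set of simplices. The simplices $(\sigma,g)$ and the vertex $(g)$ extend its inclusion to a cone. So the realization is contractible. ∎

**Theorem 4.4.** *For every cellular category and every part $A\to M$ of a rich object, the group $G=\mathrm{Aut}(M/A)$ has the following properties.*

1. *It is acyclic: $H_q(G;\mathbb Z)=0$ for all $q>0$.*
2. *Every homomorphism from $G$ to a small group is trivial.*

*Proof.* (1) We use induction on $q\ge1$, for all cellular categories and all parts at once. Assume the claim in degrees $0<j<q$.

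By Lemma 4.3(3), the chain complex $\mathbb Z[E_\bullet]$ is a resolution of $\mathbb Z$ by $(G\times G)$-modules. By transitivity and Shapiro's lemma, the associated spectral sequence [Br, Chapter VII] is
$$\mathrm E^1_{p,j}=H_j(Z_p)\ \Longrightarrow\ H_{p+j}(G\times G).$$
The row $j=0$ has one copy of $\mathbb Z$ in each degree, and its differential in degree $p$ is multiplication by $\sum_{i=0}^p(-1)^i$. Hence $\mathrm E^2_{p,0}=0$ for $p>0$. The rows $0<j<q$ vanish, by Lemma 4.3(2) and the induction hypothesis for the categories $\mathcal K^{F_p}$.

So only $\mathrm E^\infty_{0,q}$ contributes in total degree $q$. This means that the diagonal induces a surjection
$$\Delta_*\colon H_q(G)\to H_q(G\times G).$$
Let $z\in H_q(G)$, let $\iota$ be the inclusion of the first factor, and write $\iota_*z=\Delta_*w$. The first projection gives $z=w$. The second gives $0=w$. Hence $z=0$.

(2) Let $\varphi$ be a homomorphism from $G$ to a small group. Using Lemma 4.2, choose elements $(g_i)_{i<\kappa}$ recursively so that $(g_i,g_j)$ is generic whenever $i<j$. Two of them have the same image under $\varphi$. The condition $\varphi(h_0)=\varphi(h_1)$ is invariant under $G\times G$, so by transitivity it holds for every generic pair. Given $h\in G$, choose $g$ such that $(1,g)$ and $(h,g)$ are both generic. Then $\varphi(h)=\varphi(g)=1$. ∎

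A space $Y$ is *$S$-null* if the inclusion of constant maps $Y\to\mathrm{Map}(S,Y)$ is an equivalence.

**Corollary 4.5.** *Every space $Y$ with small fundamental groups is $BG$-null.*

*Proof.* We show that the pointed mapping space $\mathrm{Map}_*(BG,Y)$ is contractible for each base point. Since $\mathrm{Hom}(G,\pi_1Y)$ is a point, we may replace $Y$ by the universal cover of the base component. This cover is the limit of a tower of principal fibrations with Eilenberg–Mac Lane fibres. The reduced cohomology of $BG$ with constant coefficients vanishes. So the pointed mapping space into each stage is contractible, and hence so is the one into the limit. ∎

## 5 From Isomorphisms to Equivalences

We now assemble the acyclic groups of the previous section into an acyclic map. Choose a class of objects of $\mathcal K$ that contains $B$ whenever it contains $A$ and there is an expansion $A\rightarrowtail B$. We define three categories.

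1. The category $\mathcal T$ consists of the chosen objects and the expansions between them.
2. The groupoid $\mathcal S$ consists of the rich objects that have a part with domain in $\mathcal T$, and their isomorphisms.
3. The objects of $\mathcal P$ are the parts $a\colon A\to M$ with $A\in\mathcal T$ and $M$ rich. A morphism from $a$ to $a'\colon A'\to M'$ is an expansion $e\colon A\rightarrowtail A'$ and an isomorphism $f\colon M\to M'$ with $fa=a'e$.

Large objects form a set up to isomorphism, so these categories have classifying spaces. Let $\rho\colon\mathcal P\to\mathcal S$ and $\pi\colon\mathcal P\to\mathcal T$ be the projections, and let $\mathcal S_A$ be the fibre of $\pi$ over $A$.

**Theorem 5.1.** *The map $B\rho$ is an equivalence, and the resulting map $c\colon B\mathcal S\simeq B\mathcal P\to B\mathcal T$ is acyclic. Moreover, $\mathrm{Map}(c,Y)$ is an equivalence whenever $Y$ is $B\mathcal S_A$-null for all $A\in\mathcal T$. This includes all $Y$ with small fundamental groups.*

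*Proof.* We use Thomason's theorem [Tho]: the classifying space of a Grothendieck construction is the homotopy colimit of the classifying spaces of its fibres.

First, $\mathcal P$ is the Grothendieck construction of the functor on $\mathcal S$ that sends $M$ to its category of parts with domain in $\mathcal T$ and expansions over $M$. This category is filtered. It contains all late stages $M_\alpha$, any two parts expand into a common stage, and parallel maps are equalized in a later stage by $(*)$. Filtered categories are contractible, so $B\rho$ is an equivalence.

Second, $\mathcal P$ is the Grothendieck construction of the contravariant functor $A\mapsto\mathcal S_A$ on $\mathcal T$, where expansions act by precomposition. So $B\pi$ is the map
$$\operatorname*{hocolim}_{A\in\mathcal T^{\mathrm{op}}}B\mathcal S_A\longrightarrow\operatorname*{hocolim}_{A\in\mathcal T^{\mathrm{op}}}\ast .$$
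By Proposition 3.2, $B\mathcal S_A\simeq B\mathrm{Aut}(M/A)$. By Theorem 4.4 this space is acyclic.

A local coefficient system on $B\mathcal T$ pulls back to a constant system on each $B\mathcal S_A$. The homology spectral sequence of a homotopy colimit therefore shows that $B\pi$ is a homology isomorphism for every such system. This condition characterizes acyclic maps [HH].

Finally, mapping into $Y$ turns $B\pi$ into a homotopy limit of the maps $Y\to\mathrm{Map}(B\mathcal S_A,Y)$. These are equivalences when $Y$ is null. The last claim is Corollary 4.5. ∎

Now let $\mathcal K=\mathcal C$ be a model category, and choose the cofibrant objects. We compare trivial cofibrations with all weak equivalences. The next lemma is a variant of one of Waldhausen [Wa, Section 1.6].

**Lemma 5.2.** *The inclusion $\mathcal T\to\mathcal W$ induces an equivalence of classifying spaces.*

*Proof.* By functorial cofibrant replacement, we may restrict $\mathcal W$ to cofibrant objects. By Quillen's Theorem A, it suffices to show that $\mathcal T/X$ is contractible for cofibrant $X$. The objects of this category are weak equivalences $A\to X$ with $A$ cofibrant, and its morphisms are trivial cofibrations over $X$.

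By simplicial approximation, every map from a sphere to a nerve is homotopic to one induced by a functor from a finite poset. So let $D\colon P\to\mathcal T/X$ be such a functor, and write $\underline X$ for the constant diagram. In the Reedy model structure on $\mathcal C^P$, with $P$ direct, factor $D\sqcup\underline X\to\underline X$ as a cofibration $D\sqcup\underline X\to E$ followed by a weak equivalence.

For a Reedy cofibration $U\to V$ and $p\le q$, the map $V_p\sqcup_{U_p}U_q\to V_q$ is a cofibration. Indeed, this is clear for the maps $P(r,-)\cdot i$ with $i$ a cofibration, and every Reedy cofibration over $P$ is a finite composite of pushouts of these.

The transition maps of $D\sqcup\underline X$ are cofibrations, so those of $E$ are too. The maps $D_p\to E_p$ and $X\to E_p$ are also cofibrations. All of these are weak equivalences by two-out-of-three. Thus $D\to E\leftarrow\underline X$ is a zigzag of natural transformations between functors $P\to\mathcal T/X$, and $D$ is null-homotopic. ∎

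*Proof of Theorem A.* Combine Theorem 5.1 and Lemma 5.2. An acyclic map is bijective on components. On each component it is the plus construction with respect to the kernel on fundamental groups, and this kernel is perfect [HH]. ∎

Concretely, $c$ sends a rich object $M$ to a late stage $M_\alpha$. It sends an automorphism $g$ to the class of the lift $g_\alpha$ from Lemma 2.4.

**Example 5.3.** Let $M$ be a rich category, and let $N$ be the group of those automorphisms of $M$ that are naturally isomorphic to the identity. By Theorem A, $BN^+$ is the universal cover of $B\mathrm{hAut}(M)$. The Hurewicz theorem gives
$$H_2(N;\mathbb Z)\cong\mathrm{Aut}(\mathrm{id}_M).$$
So the natural automorphisms of the identity functor are recovered as a Schur multiplier. If $M$ is equivalent to the group $\mathbb Z$, then $\mathrm{hAut}(M)\simeq O(2)$, and the discrete group $\mathrm{Aut}(M)$ has the homology of $BO(2)$.

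**Remark 5.4.** Both richness and smallness are needed in Theorem A(2). On arbitrary categories, the property of having exactly one object is invariant under isomorphism but not under equivalence. On rich categories, the set of objects is an isomorphism-invariant construction with large values. It does not factor through $c$, because $N$ acts nontrivially on it whenever $M$ is nonempty.

## 6 From Categories to Homotopy Theories

So far we have used only isomorphisms between rich objects. In this section we allow all morphisms and prove Theorem B. Let $\mathcal Y$ be an $\infty$-category whose homotopy category has small hom-sets.

**Lemma 6.1.** *Let $a\colon A\to M$ and $b\colon A\to N$ be parts of rich objects, with $A$ cofibrant. Every functor $F\colon\mathsf{Rich}(\mathcal C)\to\mathcal Y$ inverts every $f\colon M\to N$ with $fa=b$.*

*Proof.* By Proposition 3.2 we may assume $N=M$ and $b=a$. Choose a small cardinal $\lambda$ larger than the cardinality of $\pi_0\mathrm{Map}(FM,FM)$, and a filtration with $M_0=A$. Let $Q_\alpha$ be the wide pushout of $\lambda$ copies of $M_\alpha$ under $A$. These objects form a filtration.

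Build a filtration $(R_\alpha)$ with natural maps $Q_\alpha\to R_\alpha$, starting from $R_0=A$. To obtain $R_{\beta+1}$ from $R_\beta$, first push out $Q_\beta\rightarrowtail Q_{\beta+1}$. Then push out a scheduled task, as in Proposition 3.2(1). The colimit $R$ is rich, so $R\cong M$. The copies of $M$ give maps $j_i\colon M\to R$ for $i<\lambda$.

Fix $i$, and consider the maps $Q_\alpha\to M$ given by the identity of $M$ on copy $i$ and by $f$ on all other copies. They extend recursively to $R_\alpha$. For the first pushout we use its universal property, and for the second we use Lemma 3.3. We obtain $r_i\colon R\to M$ with
$$r_ij_i=\mathrm{id},\qquad r_ij_k=f\quad(k\ne i).$$
By the choice of $\lambda$, there are $i\neq k$ with $Fj_i\simeq Fj_k$. Composing with $Fr_i$ gives $Ff\simeq\mathrm{id}$. ∎

Let $\mathcal Q$ have the same objects as $\mathcal P$, with arbitrary commutative squares $(u,f)$ as morphisms. We use the following criterion of Hinich [Hi, Section 1.3]. Suppose that $p\colon\mathcal A\to\mathcal B$ is a functor such that, for every $n$, all fibres of $\mathcal A^{[n]}\to\mathcal B^{[n]}$ have contractible nerve. Then $p$ exhibits $\mathcal B$ as the $\infty$-categorical localization of $\mathcal A$ at the maps that $p$ inverts.

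**Lemma 6.2.** *Both $\rho\colon\mathcal Q\to\mathsf{Rich}(\mathcal C)$ and $\pi\colon\mathcal Q\to\mathcal C^c$ satisfy this criterion.*

*Proof.* A chain $\sigma\in\mathsf{Rich}(\mathcal C)^{[n]}$ is a large object of $\mathcal C^{[n]}$ by Lemma 2.6. The fibre over $\sigma$ consists of its objectwise cofibrant parts and all maps over $\sigma$. It is filtered by $(*)$.

For $\pi$, note first that if $J$ is a finite poset, then a rich object $R$ of $\mathcal C^J$ is objectwise rich. Indeed, given an expansion $e\colon R_\alpha(j)\rightarrowtail B$, the pushout of $J(j,-)\cdot e$ is an expansion of $R_\alpha$ whose component at $j$ is $e$.

Now let $\tau\in(\mathcal C^c)^{[n]}$. Its fibre consists of objectwise rich chains $\sigma$ with a part $\tau\to\sigma$, and maps under $\tau$. By Proposition 3.2(1) in $\mathcal C^{[n]}$, it has an object $\sigma_0$. Let $D$ be a functor from a finite poset $P$ to this fibre. In $\mathcal C^{P\times[n]}$, the constant diagram $\underline\tau$ is a part of both $D$ and $\underline{\sigma_0}$. Choose a rich object $R$ of this category with part $\underline\tau$. Lemma 3.3 gives maps $D\to R\leftarrow\underline{\sigma_0}$ under $\underline\tau$. So $D$ is null-homotopic, and the fibre is contractible. ∎

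*Proof of Theorem B.* Functorial replacement identifies $\mathcal C[\mathcal W^{-1}]$ with $\mathcal C^c[\mathcal W^{-1}]$. By Lemma 6.2, this is the localization of $\mathcal Q$ at the squares $(u,f)$ with $u$ a weak equivalence. Likewise, $\mathsf{Rich}(\mathcal C)$ is the localization of $\mathcal Q$ at the squares with $f$ invertible.

If $f$ is invertible, then $u$ is a weak equivalence, by two-out-of-three in a late stage of a filtration. We therefore get a localization functor $\mathsf{Rich}(\mathcal C)\to\mathcal C[\mathcal W^{-1}]$, and restriction along it is fully faithful.

Let $F\colon\mathsf{Rich}(\mathcal C)\to\mathcal Y$ be any functor. By Lemma 6.1, $F\rho$ inverts the squares with $u$ invertible. So $F\rho\simeq F'\pi$ for some $F'\colon\mathcal C^c\to\mathcal Y$. A trivial cofibration $u\colon A\rightarrowtail A'$ lifts to a square $(u,\mathrm{id}_M)$, by choosing a rich $M$ with part $A'$. Hence $F'$ inverts trivial cofibrations. By Ken Brown's lemma it inverts all weak equivalences, so $F$ factors through $\mathcal C[\mathcal W^{-1}]$. ∎

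## 7 Tailored Definitions in Univalent Foundations

We finally turn Theorem A into a definition in the type theory of [UF]. We use one higher inductive type, *nullification* [RSS]. For a family of types $(S_i)_{i:I}$ and a type $X$, it provides a map $X\to LX$ such that $LX$ is $S_i$-null for all $i$, and every map from $X$ to such a null type extends uniquely to $LX$.

We interpret the theory in the simplicial model [KL], with higher inductive types as in [LuS]. There types are spaces, nullification is the usual nullification of spaces, and set-level definitions have their classical meaning.

Let $\mathcal U$ be a universe, interpreted by $\kappa$. Internally, $\kappa$ is the ordinal of all ordinals in $\mathcal U$. Suppose that a category $\mathcal C$ and its three classes of maps are defined in the theory, and that their interpretation is a model category. Filtrations, parts and richness are set-level notions, so we can repeat their definitions internally. We read all existence conditions as mere existence.

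**Definition 7.1.** Let $\mathsf R$ be the type of rich objects of $\mathcal C$ that have a cofibrant part, with underlying sets in the next universe. For cofibrant $A$, let
$$\mathsf R_A=\sum_{M:\mathsf R}\ \sum_{a:\mathrm{Hom}(A,M)}\mathsf{isPart}(a).$$
The **tailored type** $\mathsf D(\mathcal C)$ is the nullification of $\mathsf R$ at the family $(\mathsf R_A)_A$.

Because $\mathsf D(\mathcal C)$ is $\mathsf R_A$-null, the composite $\mathsf R_A\to\mathsf R\to\mathsf D(\mathcal C)$ is constant at a uniquely determined point. We call this point $[A]$.

For categories, $\mathsf R$ is a subtype of the setcategories of [RWAN]. For double categories it is a subtype of their strict double setcategories. The definition thus starts from the isomorphism-invariant notion and forces the choice of a rich replacement to be contractible.

**Theorem 7.2.** *In the simplicial model, $\mathsf D(\mathcal C)$ is equivalent to $B\mathcal W$, and $[A]$ corresponds to $A$.*

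*Proof.* By the structure identity principle, $\mathsf R$ and $\mathsf R_A$ are interpreted as $B\mathcal S$ and $B\mathcal S_A$. The fundamental groups of $B\mathcal W$ are automorphism groups in the homotopy category of $\mathcal C$, so they are small. By Corollary 4.5, $B\mathcal W$ is null for every $B\mathcal S_A$. By Theorem 5.1 and Lemma 5.2, $c$ induces an equivalence on maps into every null space. So $c$ is the nullification map. Its restriction to $B\mathcal S_A$ is constant at $A$ by construction. ∎

*Proof of Theorem C.* Choose a universe in which $\mathcal D$ is small. Let $\mathcal C$ be the category of simplicial presheaves on $\mathcal D$, with the projective model structure localized at $W$. All its ingredients have set-level definitions.

This model category presents the $\infty$-category of presheaves of spaces on $\mathcal D[W^{-1}]$ [DK87]. The representable presheaf $yX$ is cofibrant, and it corresponds to the presheaf on $\mathcal D[W^{-1}]$ represented by $X$. Put $[X]=[yX]$, and let $D$ be the subtype of $\mathsf D(\mathcal C)$ of points merely equal to some $[X]$. By Theorem 7.2, $D$ is interpreted as the space of representable presheaves. By the Yoneda lemma, this space is the core of $\mathcal D[W^{-1}]$. ∎

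**Example 7.3.** For categories up to equivalence, $\mathsf D(\mathcal C)$ is interpreted as the 2-groupoid of categories, equivalences and natural isomorphisms. It therefore agrees in the model with the type of univalent categories. Each model structure on strict double categories gives a type of double categories whose identities are the corresponding equivalences. The Joyal model structure gives the space of small $(\infty,1)$-categories by the same formula.

## 8 Conclusion

We have shown that, on rich objects, isomorphism determines equivalence. The groupoid of rich objects determines the space of structures up to equivalence (Theorem A), and the category of rich objects determines the whole homotopy theory (Theorem B). Both statements hold for every model category. The first yields one formula for the tailored definitions predicted by the univalence maxim (Theorem C).

Two questions remain. Our proofs use choice and are not formalized, and we do not know how much of Theorem 7.2 can be proved inside type theory or holds in other $\infty$-toposes. Also, we do not describe the elements of $\mathsf D(\mathcal C)$ internally as families of types. For formalization in low dimensions, the explicit definitions of [RWAN] therefore remain the more practical ones.
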